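\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\tilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact Low-Noise Power Spectrum of Communication Networks with Transmission Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power spectrum of a boolean majority network with transmission errors is derived in the limit of small error rate $\phi$. On a ring with shortcuts, the spectrum of the population difference is proved to obey $P(f)\simeq\phi^2G(2\pi f/\phi)$, uniformly in $f$, for large populations and observation times up to any power of $1/\phi$. The function $G$ is explicit and depends only on the network. For small-world networks of randomness $p$, its steepest logarithmic slope is $\alpha(p)=2-cp+o(p)$ as $p\to0$, with $c\approx1.32$. This gives a derivation and a precise form of a linear law found earlier in simulations. The spectrum determines the distribution of gaps between shortcut ends, and only one further structural number. Heavy-tailed gaps produce a true power law with any exponent between 0 and 2.
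\end{abstract}
\maketitle

\noindent Networks of simple units often fluctuate on many time scales, even when each unit reacts within a single step. These scales must come from the way the units are wired. A standard setting for this question is the small-world network of Watts and Strogatz~\cite{WS}, or the version of Newman and Watts~\cite{NW}, in which random shortcuts are added to a ring. A few shortcuts shorten all distances, and they also obstruct the motion of domain walls~\cite{BM,CVV}.
\bigskip

\noindent A second ingredient is the unreliability of the links. Lih and Chern~\cite{LC} simulated a majority rule in which each message is wrong with probability $\phi$. They reported a spectral tail $P(f)\sim f^{-\alpha}$, with $\alpha\cong2(1-p)$ independent of $\phi$ and a cut-off $f_c\propto e^{14.38\phi}$. They conjectured the form $P\propto1/[1+(f/f_c)^\alpha]$ and proposed $\alpha$ as a means of classifying networks. Amaral \textit{et al.}~\cite{Am,DG} later found numerically a passage from Brownian through $1/f$ to white noise in a related model with directed shortcuts. The analytical results concern other questions, mostly with noise acting on the outcome of the vote. They include stationary states and relaxation on rings~\cite{LMS,MN} and the survival of order on regular trees~\cite{DH}. No derivation of the small-world spectrum appears to have been given. This work derives it at low noise, and determines what the exponent means and what the spectrum reveals about the network.
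\bigskip

\noindent The model is that of Ref.~\cite{LC}. Each of $N$ agents has a state $S_i=\pm1$, and all are updated simultaneously by
\begin{equation}
S_i(t)={\rm sgn}\sum_jw_{ij}\,s_{j\to i}(t),
\end{equation}
where $w$ is the adjacency matrix and a tie leaves $S_i$ unchanged. The message $s_{j\to i}(t)$ equals $S_j(t-1)$ with probability $1-\phi$ and is reversed otherwise, independently for all ordered pairs and times. The system starts with all agents at $+1$. With $S=\sum_iS_i$, the spectrum per agent of a record of length $T$ is
\begin{equation}
P(f)=\frac1{NT}\,{\rm Var}\sum_{t=1}^TS(t)e^{2\pi ift},\qquad|f|\le\tfrac12,
\end{equation}
the variance being taken over the errors on a fixed network.

Equivalently, each message is overwritten by $+1$ with probability $\phi$ and by $-1$ with probability $\phi$. Either event is called a \textit{fault}. A state is identified with its set of minus nodes, whose indicator is $\eta_v(t)$. The \textit{$U$-process} is the dynamics with all nodes outside a set $U$ held at $+1$. For given faults, the state is monotone in the initial state and in $U$.
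\bigskip

\noindent The network is a nearest-neighbor ring with shortcuts, the case simulated in Ref.~\cite{LC}. In the small-world network, $\lfloor pN\rfloor$ pairs of independent uniform nodes are linked, and loops and repeated links are discarded. A node of degree at least three is a \textit{junction}. A maximal run of nodes of degree two is a \textit{chain}, and two adjacent nodes of degree two form a \textit{dimer}. Let $\rho_d$ be the fraction of nodes of degree $d$, and $N\nu_L$ the number of chains of $L$ nodes.

The \textit{skeleton} is the multigraph on the junctions whose edges are the chains and the direct links. Distances between junctions and lengths of cycles are measured in it. For a set $J$ of junctions, $\partial J$ is the set of junctions at distance one from $J$, and $[J]$ is $J$ together with all chains that touch it. Each node $v$ is assigned a junction $u$ with $v\in[u]$. The ball $B_n(v)$ is $[J]$, where $J$ is the set of junctions within distance $n$ of $u$.

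Throughout, $h=\ln^2(1/\phi)$, and $\tO(X)$ denotes a quantity bounded by $h^CX$, with $C$ depending only on fixed parameters. A quantity is \textit{negligible} if it is smaller than every power of $\phi$.
\bigskip

\noindent The ring without shortcuts is treated first, since it displays the mechanism. An isolated minus node dies at once, whereas a dimer is stable until a fault hits it. Call the run of nonempty states that follows an empty state an \textit{excursion}. Put $\kappa_v=1,3,0$ for $v$ of degree two, three, or more.

\medskip\noindent\textit{Lemma 1.} Let $U$ have $\tO(1)$ nodes, of degree at most $h$, and span no triangle or square. Start the $U$-process empty.

(a) The excursion consists of the single state $\{v\}$ with probability $\kappa_v\phi^2+\tO(\phi^3)$.

(b) Its first state with several nodes is a given dimer, reached at step 1 or 2, with probability $5\phi^4+\tO(\phi^5)$.

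(c) All other nonempty excursions have total probability $\tO(\phi^3)$, and those among them longer than three steps have probability $\tO(\phi^5)$.

\medskip\noindent\textit{Proof.} From the empty state, a node flips only if it receives two faults, or more if its degree exceeds three. From a state $\{v\}$, every minus node of the next state needs a fault of its own, and needs two unless it is $v$ or a neighbor of $v$. This gives (a).

A state with several nodes therefore costs at least four faults. It costs at least five unless it has two nodes and is reached at step 1 or 2. A dimer $\{v,w\}$ arises from four faults in the following ways. Both nodes flip at once (one way). Or $v$ flips first, and then $v$ is retained by a fault on either of its messages while $w$ flips by a fault on its outer message (two ways). Or $w$ flips first (two ways). This gives (b).

Without further faults, a two-node state that is not a dimer leaves at most one node, and then none. A run of $n$ single nodes costs $n+1$ faults. This gives (c). $\square$

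\medskip\noindent\textit{Proposition.} On a ring of fixed size $N\ge5$, the stationary ($T\to\infty$) spectrum satisfies, uniformly in $f$ as $\phi\to0$,
\begin{equation}\label{ring}
\phi^4P(f)=\frac{2N\gamma}{\gamma^2+(2\pi f/\phi^4)^2}+o(1),\quad\gamma=\frac{10N}{N-2}.
\end{equation}

\noindent\textit{Proof.} One suitable fault creates two equal neighbors in an alternating state, and one suitable fault lengthens any run of two or more equal nodes. Hence a consensus is reached from every state within $O(1/\phi)$ steps, with probability bounded below. By Lemma 1, the system spends a fraction $O(\phi^2)$ of the time away from consensus.

After a dimer appears, the faults are isolated with probability $1-o(1)$. The length of the minus run then performs a symmetric walk from 2 until it reaches 1 or $N-1$, and the latter has probability $1/(N-2)$. The successive consensus states thus form a two-state Markov chain with switching probability $\frac12\gamma\phi^4[1+o(1)]$. It follows that $\av{S(t)}\to Ne^{-\gamma y}$ for $t=\lfloor y/\phi^4\rfloor$, and the stationary covariance tends to $N^2e^{-\gamma y}$.

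The probability that the runs started from the two consensus states still differ at time $t$ is submultiplicative in $t$ and at most $\av{S(t)}$. The covariance therefore decays exponentially in $y$, uniformly in $\phi$, and Eq.~(\ref{ring}) follows by dominated convergence. $\square$
\bigskip

\noindent On the ring, then, $\alpha=2$ and $f_c\propto\phi^4$. The role of the error rate changes when shortcuts are present, because they confine the minus runs to the chains. Put
\begin{equation}
\lambda_n=2-2\cos\frac{\pi n}L,\qquad\Lambda_{mn}=\lambda_m+\lambda_n,
\end{equation}
and define
\begin{align}
F_L(x)&=\sum_{\substack{0\le m<n<L\\ m+n\ {\rm odd}}}\frac{\mu_{mn}\Lambda_{mn}}{\Lambda_{mn}^2+x^2},\label{FL}\\
\mu_{0n}&=\frac{2(L+2)^2(4-\lambda_n)}{L^2\lambda_n^2},\nonumber\\
\mu_{mn}&=\frac{4(4-\lambda_m)(4-\lambda_n)}{L^2(\lambda_n-\lambda_m)^2}\quad(m\ge1),\label{mu}\\
G(x)&=4(\rho_2+3\rho_3)+20\sum_{L\ge2}\nu_LF_L(x).\label{G}
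\end{align}

\noindent\textit{Theorem 1.} For each integer $K\ge1$ there is an integer $g$ such that the following holds for all small $\phi$. Let $N,T\le\phi^{-K}$. Consider any ring with shortcuts in which

(i) all degrees and chain lengths are at most $h$, and

(ii) no connected set of at most $g$ junctions spans two cycles of the skeleton.

\noindent Let $z$ be the number of cycles of length at most $g$, and suppose that
\[
\epsilon=\phi+\frac1{\phi T}+\frac z\phi\sqrt{\frac TN}\le1 .
\]
Then, uniformly in $|f|\le\frac12$,
\begin{equation}\label{main}
P(f)=\phi^2\left[G(2\pi f/\phi)+\tO(\epsilon)\right].
\end{equation}

\noindent The proof solves the dynamics in one chain, shows that larger minus sets erode quickly, and then shows that distant parts of the network are independent.
\bigskip

\noindent Consider a minus interval $[a,b]$, $1\le a<b\le L$, in a chain whose end junctions are plus. Under isolated faults each end moves one step in either direction with probability $\phi$, without leaving the chain. The interval dies when its ends meet. Its transition matrix is $1-\phi A$, where $A$ is $\Delta_a+\Delta_b$ acting on antisymmetric functions and $\Delta$ is the Laplacian of the path $\{1,\dots,L\}$. This is the classical problem of two nonmeeting walkers~\cite{KM,BW}.

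The eigenvectors of $\Delta$, with eigenvalues $\lambda_n$, are
\[
\psi_n(a)=\sqrt{(2-\delta_{n0})/L}\,\cos[\pi n(a-\tfrac12)/L].
\]
Hence $\Psi_{mn}=\psi_m(a)\psi_n(b)-\psi_n(a)\psi_m(b)$, $m<n$, is an orthonormal eigenbasis of $A$ on $a<b$, with eigenvalues $\Lambda_{mn}$.

Let $\ell=b-a+1$ be the length of the interval, and $\tilde\ell=b-a+{\rm sgn}(b-a)$ its antisymmetric extension. Since $\tilde\ell$ depends only on $b-a$, only boundary terms survive in
\begin{align*}
(\Delta_a-\Delta_b)\tilde\ell={}&\delta_{a1}+\delta_{b1}+2\delta_{a1}\delta_{b1}\\
&-\delta_{aL}-\delta_{bL}-2\delta_{aL}\delta_{bL}.
\end{align*}
Multiplying by $\psi_m(a)\psi_n(b)$ and summing over all $a,b$ gives
\begin{multline*}
(\lambda_m-\lambda_n)(\ell,\Psi_{mn})\\
=[1-(-1)^{m+n}](2+L\delta_{m0})\psi_m(1)\psi_n(1).
\end{multline*}
As $\psi_n(1)^2=(2-\delta_{n0})(4-\lambda_n)/4L$, the squared overlap $(\ell,\Psi_{mn})^2$ equals $\mu_{mn}$ for odd $m+n$ and vanishes otherwise.

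Direct evaluation gives
\begin{equation}\label{A1}
A1=2\delta_{b,a+1},\qquad A\ell=\delta_{a1}+\delta_{bL}+2\delta_{b,a+1},
\end{equation}
and hence the sum rules
\begin{equation}\label{sum}
\sum\mu\Lambda=(L-1)(L+6),\qquad\sum\mu\Lambda^2=6L+4 .
\end{equation}
The slowest mode has $\Lambda_{01}\asymp L^{-2}$ and $\mu_{01}\asymp L^4$. This mode bounds $F_L$ from below and the first sum rule bounds it from above, so that
\begin{equation}\label{Fb}
F_L(x)\asymp\frac{L^2}{x^2+L^{-4}},
\end{equation}
where $\asymp$ means equality up to constant factors.
\bigskip

\noindent Minus sets that contain junctions are controlled next. Conditions (i) and (ii) are assumed from here to the end of the proof.

\medskip\noindent\textit{Lemma 2.} Let $U$ be connected, with $\tO(1)$ nodes. Suppose that $U$ spans a tree, or that it spans exactly one cycle, with junction set $Z$, and $[Z]\subset U$ is held at $-1$. There is a time $t_1=\tO(1/\phi)$ within which the $U$-process reaches its least state, $\emptyset$ or $[Z]$, from any state with probability at least $\frac12$.

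\medskip\noindent\textit{Proof.} The state is bounded above by a connected set $D$, initially equal to $U$. No node of $U\setminus D$ has two neighbors in $D$, so $D$ gains nothing in a step without faults. Held nodes apart, such a step removes every junction with at most one neighbor in $D$, and every node of degree two with none. Call this pruning.

Suppose that faults come singly and more than $|U|$ steps apart, so that pruning is completed between them. A node of degree two next to $D$ joins it if its other message is overwritten by $-1$. A leaf of $D$ of degree two leaves it if the message from $D$ is overwritten by $+1$. A junction next to $D$ may flip, but it is pruned in the next step. No other fault enlarges $D$. All faults are equally likely.

Take a junction $u\in D$ farthest from $Z$, or from a fixed junction of $D$ in the tree case. Apart from at most one branch, $D$ extends from $u$ only along initial pieces of its chains, of which there are at most two. The pair of their lengths performs a symmetric random walk on a connected graph with $\tO(1)$ vertices, and $u$ is pruned when both lengths vanish. Mean hitting times of such walks are polynomial in the number of vertices. Thus some junction is lost after $\tO(1)$ faults on average, and none is gained.

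When no junction outside $Z$ remains, either $D=[Z]$, or $D$ is an interval whose ends meet after $\tO(1)$ further faults on average. By Markov's inequality, $\tO(1)$ faults suffice with probability $\frac34$. With probability $1-o(1)$ they arrive within $\tO(1/\phi)$ steps and are separated as supposed. $\square$

\medskip
Choose $t_1\ge h^2/\phi$ large enough for all sets $U$ used below, and put $t_0=\lceil h\rceil t_1$. The time needed to reach the least state then has second moment $\tO(\phi^{-2})$, and exceeds $t_0$ with negligible probability.

Let $\chi_v(a,b)$ indicate that $v\in[a,b]$, and define for $s\ge0$
\begin{equation}\label{C}
C_{vw}(s)=\kappa_v\phi^2\delta_{vw}\delta_{s0}+\tfrac52\phi^3\big(\chi_v,(1-\phi A)^s\chi_w\big),
\end{equation}
the second term being present only if $v$ and $w$ lie in the same chain.

\medskip\noindent\textit{Lemma 3.} Let $U$ be a ball of bounded radius that spans a tree, and start the $U$-process empty. For $v,w\in U$, the sum
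\[
\sum_{s=0}^{2t_0}\big|{\rm Cov}[\eta_v(t),\eta_w(t+s)]-C_{vw}(s)\big|
\]
is $\tO(\phi^3)$ for $t\ge t_0$, and $\tO(\phi^2)$ for all $t$.

\medskip\noindent\textit{Proof.} Let $\tau\ge1$ be the first return to the empty state, and let
\[
C^*_{vw}(s)=\Big\langle\sum_{t:\,t+s<\tau}\eta_v(t)\eta_w(t+s)\Big\rangle .
\]
By Lemma 2 and the Markov property, an event of probability $\tO(\phi^5)$ that is decided within $2t_0$ steps contributes $\tO(\phi^3)$ to $\sum_sC^*_{vw}(s)$. The excursions of Lemma 1(c) therefore contribute $\tO(\phi^3)$. Those of Lemma 1(a) give the first term of Eq.~(\ref{C}).

Suppose that a dimer appears. With probability $1-\tO(\phi)$, the next $t_0$ steps contain $\tO(1)$ faults in $U$, all at least three steps apart. Up to a coupling error $\tO(\phi)$, the state is then the interval with transition matrix $1-\phi A$, apart from $\tO(1)$ extra points of space-time. These are the first and last single nodes and the end junctions that flip for one step. They contribute $\phi^4\tO(t_0)=\tO(\phi^3)$. By Eq.~(\ref{A1}), the mean number of visits to any given interval is
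\[
5\phi^4(\phi A)^{-1}\delta_{b,a+1}=\tfrac52\phi^3 .
\]
This gives the second term of Eq.~(\ref{C}), so $\sum_s|C^*_{vw}-C_{vw}|=\tO(\phi^3)$.

The same decomposition gives $\av{\tau-1}=\tO(\phi^2)$. The state is therefore nonempty at any given time with probability $\tO(\phi^2)$. The product of the means, and the part of $\av{\eta_v(t)\eta_w(t+s)}$ due to two different excursions, are both $\tO(\phi^4)$. Their sum over $s\le2t_0$ is $\tO(\phi^3)$.

The part due to one excursion is found by summing over its starting time. It is at most $C^*_{vw}(s)$. For $t\ge t_0$ it equals $[1-\tO(\phi^2)]C^*_{vw}(s)$, up to a negligible term. $\square$
\bigskip

\noindent It remains to show that the network as a whole behaves locally like a ball. The argument groups rare events into well separated islands, an idea familiar from reliable cellular automata and bootstrap percolation~\cite{Gacs,AL}. Fix
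\[
M=16K+16,\qquad r=8M+8,\qquad g=15r.
\]
Call $v$ \textit{regular} if $B_{7r}(v)$ spans a tree. Otherwise this ball contains a cycle of length at most $14r+1\le g$, so only $\tO(z)$ nodes are not regular.

\medskip\noindent\textit{Lemma 4.} With probability $1-\tO(\phi^{2K+4})$, the following holds for all regular $v$ and all $t\le T$. The value $\eta_v(t)$ is the same as in the $B_{2r}(v)$-process started empty at time $\max(0,t-2t_0)$.

\medskip\noindent\textit{Proof.} Consider a time window $(jt_0,(j+2)t_0]$. A \textit{burst} is a pair of faults in the window whose receivers are equal or adjacent and whose times differ by at most one. Mark a junction $u$ if $[u]$ contains a receiver of a burst.

Suppose that $M$ given junctions are marked, and choose a burst for each. A node lies in $[u]$ for at most two junctions $u$, so these bursts involve $n$ distinct faults with $M/2\le n\le2M$. Linked by the bursts, the faults form at most $n/2$ groups. Each fault has $\tO(1)$ possible positions and each group has $\tO(1/\phi)$ possible timings. The probability is thus $\tO(\phi^{M/4})$. There are $\tO(N)$ connected sets of at most $3r$ junctions, and at most $T$ windows. Except with probability $\tO(\phi^{2K+4})$, every such set therefore has fewer than $M$ marks in every window. This is assumed below.

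Call a cycle \textit{short} if its length is at most $r$. Start from the marked junctions and the short cycles, as separate sets. Whenever two sets are within distance four, merge them and add a shortest connecting path, which has at most three new junctions. A set with fewer than $M$ marks and at most one short cycle has at most $r+4M$ junctions, and at most $4M$ if it has no short cycle. Merging two such sets gives at most $3r$ junctions. By the preceding paragraph and (ii), the new set again has fewer than $M$ marks and at most one short cycle. By induction, all the final sets $J$ obey these bounds.

Put $U_J=[J]\cup\partial J$. These regions are disjoint, and they have the following property:

$(*)$ A node outside $\bigcup[J]$ has at most one neighbor in $\bigcup U_J$.

\noindent Indeed, neighbors in two regions would put two final sets within distance four. Two neighbors in one region $U_J$ would create a cycle that is not contained in $[J]$ and uses at most three junctions outside $J$. If $J$ contains a short cycle, this contradicts (ii). If it does not, the new cycle is short and would have been merged into $J$. For the same reasons, $U_J$ spans no cycle other than the short cycle that $J$ may contain.

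Let $Y^j$ be the process on the whole network in which $[Z]$ is held at $-1$ for every short cycle $Z$, started at time $jt_0$ with all other nodes plus. The claim is that, throughout the window, a minus node of $Y^j$ outside $\bigcup[J]$ lies in some $\partial J$ and has just received a fault.

This follows by induction on time. By $(*)$, a junction in $\partial J$ has at most one minus neighbor, so it needs a fault to be minus. A node outside all regions is plus and needs two minus messages to flip. It must receive two faults, or one fault together with a message from a minus junction in some $\partial J$, which received a fault one step earlier. Either case is a burst, and all receivers of bursts lie in $\bigcup[J]$. This proves the claim.

Thus $Y^j$ evolves in each region as the $U_J$-process of Lemma 2. So does $Y^{j+1}\le Y^j$, during the second half of the window. Start each of the $\tO(N)$ possible regions from its full state at time $(j+1)t_0$. Except with negligible probability, all of them reach their least states by time $(j+2)t_0$, for every $j$. By monotonicity $Y^j=Y^{j+1}$ from then on. By induction, $Y^0=Y^j$ from time $(j+1)t_0$ on.

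Given $t$, choose $j$ with $(j+1)t_0\le t\le(j+2)t_0$, or $j=0$ if $t\le2t_0$. Then $\eta_v(t)\le Y^0_v(t)=Y^j_v(t)$. The right side vanishes unless $v$ lies in some $U_J$. In that case $U_J\subset B_{2r}(v)$, and $J$ contains no cycle because $v$ is regular. Since $jt_0\ge t-2t_0$, the value $Y^j_v(t)$ is at most that of the ball process in the statement, which in turn is at most $\eta_v(t)$. $\square$

\medskip\noindent\textit{Proof of Theorem 1.} Write $S=N-2\sum_v\eta_v$, and keep at first only the regular nodes. The spectrum is a sum of $N^2T^2$ covariances with prefactor $4/NT$. Replacements valid on the event of Lemma 4 therefore change it by $\tO(\phi^4)$.

If $B_{2r}(v)$ and $B_{2r}(w)$ are disjoint, or the two times differ by more than $2t_0$, the ball processes of Lemma 4 use different messages and are independent. Otherwise both balls lie in $U=B_{7r}(v)$. The $U$-process started at time 0 lies between the ball processes and the true process, so it may be substituted, and Lemma 3 applies. There are $\tO(1)$ such nodes $w$ for each $v$. Times within $2t_0$ of either end of the record contribute an error $\tO(\phi^2t_0/T)$.

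Since $4/h^2\le\Lambda_{mn}\le8$, the terms of Eq.~(\ref{C}) with $s>2t_0$ are negligible. The sum of $\chi_v$ over a chain is $\ell$. With $\omega=2\pi f$, the spectrum of the regular nodes is therefore
\begin{multline*}
4\phi^2(\rho_2+3\rho_3)+\tO(\phi^2\epsilon)\\
+10\phi^3\sum_L\nu_L\sum_{m<n}\mu_{mn}\sum_{s=-\infty}^{\infty}e^{i\omega s}(1-\phi\Lambda_{mn})^{|s|},
\end{multline*}
where $m+n$ is odd. For $|\omega|\le\pi$, the last sum multiplied by $\phi$ is
\[
\frac{\Lambda(2-\phi\Lambda)}{\Lambda^2+4\phi^{-2}(1-\phi\Lambda)\sin^2\frac\omega2}
=\frac{2\Lambda}{\Lambda^2+(\omega/\phi)^2}+\tO(\phi).
\]
This gives Eq.~(\ref{main}) for the regular nodes. By the triangle inequality, the other $\tO(z)$ nodes change $\sqrt P$ by $\tO(z\sqrt{T/N})$, and hence change $P$ by $\tO(\phi^2\epsilon)$. $\square$
\bigskip

\noindent The dependence on the network structure can now be made explicit. Put $q=e^{-2p}$ and
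\begin{equation}\label{Gp}
G_p(x)=4q(1+6p)+20(1-q)^2\sum_{L\ge2}q^LF_L(x).
\end{equation}

\noindent\textit{Corollary.} Fix $p>0$, $\delta>0$ and $K$. Let $\phi\to0$ with
\[
\phi^{-1-\delta}\le T\le\phi^{2+\delta}N,\qquad N\le\phi^{-K}.
\]
On the small-world network, $\sup_f|\phi^{-2}P(f)-G_p(2\pi f/\phi)|\to0$ in probability.

\medskip\noindent\textit{Proof.} The probability that $L$ given consecutive nodes all have degree two is at most $e^{-pL/2}$, and the degrees have Poisson tails. Since $h\gg\ln N$, condition (i) holds with probability tending to one.

A connected subgraph with $\tO(1)$ nodes, made of $j'$ disjoint arcs of the ring and $j$ shortcuts, can be placed in $\tO(N^{j'})$ ways. Each is present with probability $O(N^{-j})$. A cycle has $j=j'$, and a subgraph with two cycles has $j>j'$. On the event (i), the mean of $z$ is thus $\tO(1)$ and (ii) fails with probability $\tO(1/N)$. Hence $\epsilon\le\phi^{\min(\delta,1)/5}$ with probability tending to one.

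The numbers of shortcut ends at any fixed number of nodes are asymptotically independent Poisson variables of mean $2p$. By the second moment method, $\rho_2\to q$, $\rho_3\to2pq$ and $\nu_L\to(1-q)^2q^L$. The sum over $L$ converges uniformly in $x$, because $\av{\nu_L}\le e^{-pL/2}$ and $F_L=O(L^6)$. $\square$

\medskip
The function $G_p$ has a plateau at small $x$ and a white floor $G_\infty=4q(1+6p)$ at large $x$. By Eq.~(\ref{sum}), it approaches the floor as
\begin{equation}\label{tail}
G_p(x)-G_\infty\sim\frac B{x^2},\qquad B=\frac{40q^2(4-3q)}{1-q}.
\end{equation}
Above the floor, the tail exponent is thus exactly 2 for every $p$. A slope measured between two frequencies is instead an average of the local exponent
\[
\alpha_p(x)=-xG_p'(x)/G_p(x).
\]
Its maximum over $x$, denoted by $\alpha(p)$, is independent of $\phi$ and of any fitting range.

\medskip\noindent\textit{Theorem 2.} For all $p>0$ one has $0<\alpha(p)<2$, and $\alpha(p)\to0$ as $p\to\infty$. As $p\to0$,
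\begin{equation}\label{lin}
\alpha_p(x)=2-c(x)p+o(p),\qquad\alpha(p)=2-cp+o(p),
\end{equation}
the first relation holding locally uniformly in $x>0$. Here $c=\min_{x>0}c(x)$ and
\begin{align}
c(x)&=\tfrac25x^2-xR'(x),\label{cx}\\
R(x)&=1+{\rm Re}\sqrt{1-4i/x}-\tfrac12{\rm Re}\sqrt{8ix-x^2},\nonumber
\end{align}
with principal square roots. Evaluating Eq.~(\ref{cx}) gives $c\approx1.32$, attained near $x=0.66$.

\medskip\noindent\textit{Proof.} The function $\alpha_p(x)$ is positive and tends to zero at both ends. It is at most $2[G_p(0)-G_\infty]/G_\infty$, which vanishes as $p\to\infty$. Put $H=x^2G_p$ and $\nu_L=(1-q)^2q^L$. Then $2-\alpha_p=xH'/H$, with
\begin{align*}
xH'&=2G_\infty x^2+20\sum_L\nu_LE_L(x)>0,\\
E_L(x)&=\sum\frac{2\mu\Lambda^3x^2}{(\Lambda^2+x^2)^2}.
\end{align*}
This proves the first assertions.

Let $\sigma_L$ be the measure that puts mass $\mu_{mn}\Lambda_{mn}^2/L$ at $\Lambda_{mn}$, and write $\lambda(\theta)=2-2\cos\theta$ for $0\le\theta\le\pi$. As $L\to\infty$, Eq.~(\ref{mu}) shows that the modes with $m=0$ give the density $(4-\lambda)\,d\theta/\pi$ at $\Lambda=\lambda(\theta)$. For fixed odd $d$, the modes with $n=m+d$ and $m\ge1$ give the density $64\sin^2\theta\,d\theta/(\pi^3d^2)$ at $\Lambda=2\lambda(\theta)$. The sum over $d$ is $8\sin^2\theta\,d\theta/\pi$.

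These two parts have masses 2 and 4. The mass of $\sigma_L$ tends to 6 by Eq.~(\ref{sum}), so nothing is missed, and $\sigma_L$ converges weakly to their sum $\sigma$. Its transform is
\begin{align*}
\int\frac{\Lambda\,d\sigma}{\Lambda^2+x^2}
&={\rm Re}\int_0^\pi\left[\frac{4-\lambda}{\lambda+ix}+\frac{8\sin^2\theta}{2\lambda+ix}\right]\frac{d\theta}\pi\\
&=R(x),
\end{align*}
and so $E_L(x)/L\to-xR'(x)$.

As $p\to0$, the weights $L\nu_L$ have total mass tending to one and move to large $L$. Hence $xH'\to8x^2-20xR'(x)$. By Eq.~(\ref{sum}), $H=B+O(1)$, while $B\sim20/p$. All these limits are locally uniform in $x>0$, which proves the first relation in Eq.~(\ref{lin}).

It remains to exclude very large and very small $x$ from the maximum. Since $H\le G_\infty x^2+B$,
\[
2-\alpha_p(x)\ge\frac{2G_\infty x^2}{G_\infty x^2+B}.
\]
The right side increases with $x$, and is asymptotic to $\frac25x^2p$ at fixed $x$. This excludes large $x$.

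For $x\le1$, keep in $E_L$ only the modes with $m=0$ and odd $n\le\max(1,\frac12L\sqrt x)$. They have $\lambda_n\asymp n^2/L^2$ and $\mu_{0n}\asymp\lambda_n^{-2}$. Their sum is of order $L^6x^2$ if $L\sqrt x\le4$, and of order $L/\sqrt x$ otherwise. By Eq.~(\ref{Fb}),
\[
E_L\ge{\rm const}\times\frac{x^2F_L}{1+L\sqrt x}.
\]
The right side of Eq.~(\ref{Fb}) increases with $L$, and no faster than $L^6$. The chains with $1/p\le L\le2/p$ therefore carry a fixed fraction of $\sum_L\nu_LF_L$. Consequently $2-\alpha_p(x)\ge{\rm const}\times p/(p+\sqrt x)$, which excludes small $x$. $\square$
\bigskip

\noindent Equation~(\ref{G}) also decides how far the spectrum can classify networks.

\medskip\noindent\textit{Theorem 3.} (a) Consider two finite networks, or two limiting sets of densities with exponentially decaying $\nu_L$. They have the same $G$ if and only if they have the same $\rho_2+3\rho_3$ and the same $\nu_L$ for every $L\ge2$.

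(b) If $\nu_L\asymp L^{2\alpha-7}$ with $0<\alpha<2$, then $G(x)\asymp x^{-\alpha}$ for $0<x\le1$.

\medskip\noindent\textit{Proof.} (a) Sufficiency is clear. Conversely, $G(\infty)$ gives $\rho_2+3\rho_3$. The remainder is a Stieltjes transform in $x^2$, so it determines the total weight carried by each rate $\Lambda$.

Let $d_L$ be the difference of the two values of $\nu_L$. The rate $\lambda_1=2-2\cos(\pi/L)$ has weight $\mu_{01}\ge1$ in a chain of length $L$. In a chain of another length $L'$ it can only belong to a mode with $n\ge2$, which requires $L'\ge2L$. The total weight of that chain is $(\ell,\ell)\le L'^4$. Hence
\[
|d_L|\le\sum_{L'\ge2L}L'^4|d_{L'}| .
\]
If $|d_L|\le Ce^{-aL}$ for all $L\ge L_0$, with $L_0$ large in terms of $a$, this inequality gives the same bound with $C/2$. Therefore $d_L=0$ for $L\ge L_0$, and then for all $L\ge2$ by downward induction.

(b) By Eq.~(\ref{Fb}), the chains with $L\le x^{-1/2}$ contribute $\sum L^{2\alpha-1}$ and the others contribute $x^{-2}\sum L^{2\alpha-5}$. Both sums are at most of order $x^{-\alpha}$, and the second is of that order. $\square$

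\medskip
Case (b) is realized within Theorem 1. One prescribes the chain lengths, cut off at $h$, and pairs the junctions so that $z=0$. A random pairing achieves this with probability bounded away from zero~\cite{JLR}. As $\phi\to0$, the function $G$ then converges at each $x>0$, because $\sum\nu_LL^2$ is finite. In particular, $\nu_L\asymp L^{-5}$ gives $1/f$ noise. The power law arises from a broad distribution of relaxation times, as in the classical theory of flicker noise~\cite{DHo}, with the distribution here derived from the network.
\bigskip

\noindent These results may be compared with Ref.~\cite{LC}. The observation that $\phi$ sets the frequency scale while the network sets the exponent is proved by Eq.~(\ref{main}). The linear decrease of the exponent is recovered in Eq.~(\ref{lin}). Its coefficient depends on the frequency at which the slope is measured and is never less than $c$, so a fitted value of 2 is compatible with the theory but is not universal. The exponent does not vanish at any finite $p$, and the conjectured one-exponent form is replaced by Eq.~(\ref{Gp}). At low noise, the exponential law for the cut-off is replaced by $f_c\propto\phi$ with shortcuts and by $f_c\propto\phi^4$ on a ring of fixed size.

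The theorems are asymptotic. They give no error bound at the simulated values $\phi=0.1$ and $N=500$. They also do not cover the infinite ring, rings with longer-range local links, or the limit $N,T\to\infty$ at fixed $\phi$.
\bigskip

\noindent In summary, the low-noise spectrum of a majority network with transmission errors has been obtained explicitly. Isolated flips produce a white floor. Dimers, created at the rate $5\phi^4$, grow into intervals that diffuse between the ends of the shortcuts and produce the rest. The error rate fixes only the units of power and frequency. On small-world networks the apparent exponent is a crossover slope that decreases linearly with small $p$, and heavy-tailed gaps turn it into a true exponent. The full spectrum measures how the shortcut ends are spaced along the ring, but not where the shortcuts lead.

\end{document}
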